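# The Capelli eigenvalue problem for the quantum queer superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alldridge, Sahi and Salmasian proved that the eigenvalues of the Capelli operators on queer matrices are factorial Schur Q-functions. We extend this theorem to the quantum queer superalgebra. We construct partial derivatives on quantum queer $m\times n$ matrices, compute all eigenvalues of the resulting Capelli operators, and lift these operators to the centre of $U_q(\mathfrak q_n)$. The eigenvalues are explicit symmetric Laurent polynomials, and the original theorem is the case $q=1$, $m=n$. We also prove that the usual form of the twisted Leibniz rule is impossible in this setting.

## 1. Introduction

### 1.1. Previous results

Alldridge, Sahi and Salmasian [ASS] studied the action of $\mathfrak q_n\times\mathfrak q_n$ on polynomials on queer $n\times n$ matrices. They proved that the Capelli operator $D_\mu$ acts on the component indexed by $\lambda$ as
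$$Q^*_\mu(\lambda)/Q^*_\mu(\mu),$$
where $Q^*_\mu$ is the factorial Schur Q-function of Okounkov and Ivanov [I]. They also showed that $D_\mu$ comes from the centre of $U(\mathfrak q_n)$, and related it to Nazarov's Capelli elements [N]. The strongest later results known to me are the following.

- Sahi, Salmasian and Serganova [SSS] solved the Capelli eigenvalue problem for the multiplicity-free actions attached to simple Jordan superalgebras.
- Kashuba and Molev [KM] proved universal Capelli identities for the undeformed algebra $U(\mathfrak q_n)$ and computed the Harish-Chandra images of its immanants.
- Letzter, Sahi and Salmasian [LSS] solved the quantum Capelli eigenvalue problem for three families of ordinary symmetric pairs. Li, Liu and Zhang [LLZ] proved higher Capelli identities for $U_q(\mathfrak{gl}_{M|N})$.
- For $U_q(\mathfrak q_n)$, Chang and Wang [CW] proved that quantum queer matrices are multiplicity-free. Savage [S] and Liu, Molev and Zhang [LMZ] constructed central elements.

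To my knowledge, Capelli operators for $U_q(\mathfrak q_n)$ have not previously been constructed or diagonalized.

### 1.2. Setting

We work over the algebraic closure $\mathbb K$ of $\mathbb C(q)$. Put
$$\varepsilon=q-q^{-1},\qquad [a]=\frac{q^a-q^{-a}}{\varepsilon},\qquad \{a\}=\frac{[2a]}{[2]},\qquad \{a\}!=\{1\}\cdots\{a\},\qquad \|\lambda\|=\sum_i\{\lambda_i\}.$$
The letters $\lambda,\mu,\nu$ always denote strict partitions.

The Hecke–Clifford superalgebra $H_d$ has even generators $T_1,\dots,T_{d-1}$ satisfying the braid relations, and odd generators $c_1,\dots,c_d$. The other relations are
$$T_i^2=1+\varepsilon T_i,\quad c_ic_j+c_jc_i=2\delta_{ij},\quad T_ic_i=c_{i+1}T_i,\quad T_ic_j=c_jT_i\ \ (j\ne i,i+1).$$
Define the invertible elements
$$\tilde T_i=T_i+\varepsilon c_ic_{i+1},\qquad s_i=\tfrac12(T_i^{-1}+\tilde T_i).$$

Let $V=\mathbb K^{m|m}$ and $W=\mathbb K^{n|n}$ be the natural modules of Olshanski's superalgebras $U_q(\mathfrak q_m)$ and $U_q(\mathfrak q_n)$ [O]. Then $H_d$ acts on $W^{\otimes d}$ on the left and on $(V^{\otimes d})^*$ on the right. The superalgebra of quantum queer matrices is
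$$A=\bigoplus_{d\ge0}A_d,\qquad A_d=(V^{\otimes d})^*\otimes_{H_d}W^{\otimes d}.$$
Put $F=V^*\otimes W$, and identify $F^{\otimes d}$ with $(V^{\otimes d})^*\otimes W^{\otimes d}$ by the sign rule. This presents $A$ as a quotient of the tensor algebra of $F$. We write $\operatorname{mult}$ for its multiplication maps.

The algebra $A$ is a module algebra over $U=U_q(\mathfrak q_m)^{\rm op}\otimes U_q(\mathfrak q_n)$. By Olshanski's duality (see also [CW]),
$$A_d=\bigoplus_{|\lambda|=d,\ \ell(\lambda)\le\min(m,n)}A_\lambda .\tag{1}$$
The $A_\lambda$ are pairwise non-isomorphic simple $U$-modules with only scalar endomorphisms.

Define $U$-linear operators $\pi$ on $F$ and $t,\sigma$ on $F\otimes F$ by
$$\pi(u\otimes v)=\tfrac12(u\otimes v+uc_1\otimes c_1v),$$
$$t(u\otimes v)=u\tilde T_1\otimes T_1v,\qquad \sigma(u\otimes v)=us_1\otimes s_1^{-1}v.$$
We identify $E=\pi(F)$ with $A_1$, and let $\Sigma_2\subset E\otimes E$ be the fixed space of $\sigma$. At $q=1$, both $t$ and $\sigma$ are the super flip, and $A=S(E)$ is the algebra of polynomials on queer $m\times n$ matrices.

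### 1.3. New results

**Theorem A (derivatives and Capelli operators).**

1. There is a unique linear map $\nabla:A\to F\otimes A$ with
$$\nabla1=0,\qquad \nabla(xf)=x\otimes f+(\mathrm{id}\otimes\operatorname{mult})(t\otimes\mathrm{id})(x\otimes\nabla f)\tag{2}$$
for $x\in E$ and $f\in A$. It is $U$-linear.

2. The map $\delta=(\pi\otimes\mathrm{id})\nabla$ is the unique even $U$-linear map with $\delta(A_d)\subset E\otimes A_{d-1}$ such that
$$(\mathrm{id}\otimes\delta)\delta(A)\subset\Sigma_2\otimes A,\qquad \operatorname{mult}\circ\,\delta|_{A_\lambda}=\|\lambda\|.$$

3. Let $\mathcal D=\bigoplus_k\mathcal D_k$ be the algebra generated by the partial derivatives $(\varphi\otimes\mathrm{id})\delta$, $\varphi\in E^*$. Restriction to $A_k$ is an isomorphism $\mathcal D_k\cong A_k^*$, and $A\otimes\mathcal D\to\operatorname{End}A$ is injective. Let $(a_j)$ be a homogeneous basis of $A_\mu$ and $(\partial_j)$ the dual basis of $A_\mu^*\subset\mathcal D$. The **Capelli operators**
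$$D_\mu=\sum_j a_j\partial_j,\qquad \ell(\mu)\le\min(m,n),$$
form a basis of the $U$-linear operators in $A\mathcal D$.

4. If $m,n\ge2$, no linear map $A\to E\otimes A$ satisfies (2) with $t$ replaced by an even $U$-endomorphism of $E\otimes E$.

The conditions in part 2 deform the commutativity of partial derivatives and Euler's identity. Part 4 explains why the Leibniz rule is formulated on $F$, which has twice the dimension of $E$.

Let $P_\mu=2^{-\ell(\mu)}Q_\mu$ be the Schur P-function, and write
$$P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}P_\lambda,\qquad P_\mu(x_1,\dots,x_N)=\sum_{\alpha\in\mathbb N^N}K_{\mu\alpha}x^\alpha .$$
Put
$$w_\lambda=\prod_i\frac1{\{\lambda_i\}!}\prod_{i<j\le\ell(\lambda)}\frac{[\lambda_i-\lambda_j]}{[\lambda_i+\lambda_j]}.$$
Writing $x_i=q^{2\xi_i}$, define rational functions of $x_1,\dots,x_N$ by
$$R_\alpha(x)=\prod_i\prod_{b=0}^{\alpha_i-1}\{\xi_i-b\}\ \prod_{i<j}\frac{[\xi_i-\xi_j-\alpha_i+\alpha_j]\,[\xi_i+\xi_j]}{[\xi_i-\xi_j]\,[\xi_i+\xi_j-\alpha_i-\alpha_j]}.$$

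Let $\Lambda=\mathbb K[\psi_1,\psi_2,\dots]$, with $\deg\psi_k=k$. We evaluate its elements in $N$ variables by
$$\psi_k\mapsto\sum_{i=1}^N(x_i^k-x_i^{-k}).$$
These evaluations are jointly injective, because the top-degree part of $\psi_k$ is the power sum $p_k$. We write $f(\lambda)$ for the value at $x_i=q^{2\lambda_i}$, which is independent of $N\ge\ell(\lambda)$.

**Theorem B (eigenvalues).** There is a unique $P^q_\mu\in\Lambda$ such that, for all $N$,
$$P^q_\mu(x_1,\dots,x_N)=\sum_\alpha K_{\mu\alpha}R_\alpha(x).\tag{3}$$
It has degree at most $|\mu|$. For all $\lambda,\mu$ of length at most $\min(m,n)$, the operator $D_\mu$ acts on $A_\lambda$ by
$$\boxed{\ \frac{P^q_\mu(\lambda)}{P^q_\mu(\mu)}=\sum_\nu f^\lambda_{\mu\nu}\,\frac{w_\mu w_\nu}{w_\lambda}\ },\qquad P^q_\mu(\mu)=w_\mu^{-1}.\tag{4}$$
This eigenvalue is zero unless $\mu\subset\lambda$. If $\mu\subset\lambda$, it is positive at every real $q>0$. Its value at $q=1$ is $Q^*_\mu(\lambda)/Q^*_\mu(\mu)$.

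**Theorem C (central elements).** There are explicit central elements $\hat\psi_k\in U_q(\mathfrak q_n)$ acting on $A_\lambda$ by $\psi_k(\lambda)$. Hence $D_\mu$ is the action of the central element obtained by substituting $\hat\psi_k$ for $\psi_k$ in $w_\mu P^q_\mu$.

At $q=1$ the rule (2) defines the ordinary differential, so for $m=n$ the $D_\mu$ are the operators of [ASS]. Theorem B thus extends their eigenvalue theorem, and Theorem C extends their lifting to the centre. I do not treat roots of unity other than $q=1$, or spherical polynomials.

The form of (2) comes from braided differential calculus [Mj]. Formula (3) is modelled on the dehomogenization of Jack polynomials by Knop and Sahi [KS]. The link between eigenvalues and branching multiplicities follows the viewpoint of Okounkov, Olshanski and Ivanov; see [I].

## 2. Background

We use the following results of Olshanski [O] and Jones–Nazarov [JN]. The first two are also stated in [WW, §2].

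**(F1)** The algebra $H_d$ has the basis $c_1^{a_1}\cdots c_d^{a_d}T_g$, with $a_i\in\{0,1\}$ and $g\in S_d$. It is semisimple. Its primitive even central idempotents $e_\lambda$ are indexed by strict partitions of $d$.

**(F2)** The images of $U_q(\mathfrak q_n)$ and $H_d$ in $\operatorname{End}W^{\otimes d}$ are mutual supercommutants. The space $e_\lambda W^{\otimes d}$ is nonzero exactly when $\ell(\lambda)\le n$, and its character is a multiple of $P_\lambda$. In (1), $A_\lambda$ is the summand cut out by $e_\lambda$.

**(F3)** The Jucys–Murphy elements $X_1=1$, $X_{i+1}=\tilde T_iX_iT_i$ commute and act diagonalizably. The element $X_{d+1}$ commutes with $H_d$, and $c_iX_ic_i=X_i^{-1}$. For $|\lambda|=|\nu|+1=d$, the product $e_\lambda e_\nu$ is nonzero exactly when $\nu\subset\lambda$. In that case $Y_d=X_d+X_d^{-1}$ acts on it by
$$y_a=\frac{2(q^{2a+1}+q^{-2a-1})}{[2]}.$$
Here $a$ is the content of the box $\lambda/\nu$, so $a=\nu_i$ if the box is in row $i$.

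By (F3), $\frac12\sum_iY_i$ acts on the block $e_\lambda H_d$ by $\|\lambda\|$.

Let $g_\lambda$ be the number of standard shifted tableaux of shape $\lambda$, so that $P_1^d=\sum g_\lambda P_\lambda$. Let $\operatorname{tr}_\lambda$ be the ordinary trace on the simple $e_\lambda H_d$-supermodule, divided by its dimension. For $|\mu|+|\nu|=d$, let $e'_\nu$ be the copy of $e_\nu$ on the last $|\nu|$ strands. Then
$$\operatorname{tr}_\lambda(e_\mu e'_\nu)=f^\lambda_{\mu\nu}\,g_\mu g_\nu/g_\lambda .\tag{5}$$
To see this, take $n$ large. By (F2), $e_\lambda W^{\otimes d}$ has character $2^dg_\lambda P_\lambda$. So $e_\mu e'_\nu W^{\otimes d}$ has character $2^dg_\mu g_\nu P_\mu P_\nu$. Comparing the $\lambda$-isotypic parts gives (5).

The defining relations give the following identities, in which $T=T_1$ and $s=s_1$:
$$\tilde T=c_2T^{-1}c_1,\quad \tilde T^2=1+\varepsilon\tilde T,\quad c_1\tilde T=\tilde Tc_2,\quad \tilde Tc_1=c_2\tilde T+\varepsilon(c_1-c_2),\tag{6}$$
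$$\begin{gathered}T=s+\tfrac\varepsilon2(1-c_1c_2),\qquad \tilde T=s+\tfrac\varepsilon2(1+c_1c_2),\\ sc_1=c_2s,\qquad sc_2=c_1s,\qquad s^2=\tfrac12(q^2+q^{-2}).\end{gathered}\tag{7}$$
The $\tilde T_i$ satisfy the braid relations, since $\tilde T_1\tilde T_2\tilde T_1$ and $\tilde T_2\tilde T_1\tilde T_2$ both equal $c_2c_3(T_1T_2T_1)^{-1}c_1c_2$.

## 3. The polynomials $P^q_\mu$

Let $1_i$ be the $i$th unit vector. On rational functions of $x_1,\dots,x_N$ define
$$(\tau_if)(x)=R_{1_i}(x)\,f(x_1,\dots,q^{-2}x_i,\dots,x_N).$$
We have $R_\alpha(x)R_\beta(q^{-2\alpha}x)=R_{\alpha+\beta}(x)$. Hence the $\tau_i$ commute, and $\tau^\alpha f=R_\alpha(x)f(q^{-2\alpha}x)$. The right side of (3) is therefore $P_\mu(\tau_1,\dots,\tau_N)1$.

**Lemma 1.** For odd $r\ge1$ there is a linear operator $\Theta_r$ on $\Lambda$ that raises degree by at most $r$ and becomes $\sum_i\tau_i^r$ under every evaluation.

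*Proof.* Put $z_i^\pm=q^{\pm r}x_i+q^{\mp r}x_i^{-1}$ and $\beta_r=(q^r-q^{-r})(q^2-q^{-2})$. Then
$$z_i^--z_j^-=\varepsilon^2[\xi_i-\xi_j][\xi_i+\xi_j-r],\qquad z_i^--z_j^+=\varepsilon^2[\xi_i-\xi_j-r][\xi_i+\xi_j],$$
and $z_i^--z_i^+=-\beta_r\{\xi_i\}$.

Since $r$ is odd, $\prod_{b=1}^{r-1}\{\xi_i-b\}$ is invariant under $\xi_i\mapsto r-\xi_i$. So it equals $B_r(z_i^-)$ for a polynomial $B_r$ of degree $r-1$. It follows that
$$R_{r1_i}=-\beta_r^{-1}\operatorname*{Res}_{z=z_i^-}G(z)B_r(z),\qquad G(z)=\prod_j\frac{z-z_j^+}{z-z_j^-}.$$

Define the polynomial $C_k$ by $C_k(\theta+\theta^{-1})=\theta^k+\theta^{-k}$. The substitution $x_i\mapsto q^{-2r}x_i$ sends $\psi_k$ to $\psi_k-(q^{rk}-q^{-rk})C_k(z_i^-)$. For $f\in\Lambda$, let $f_z\in\Lambda[z]$ be obtained by substituting $\psi_k-(q^{rk}-q^{-rk})C_k(z)$ for $\psi_k$. Summing the residues gives
$$\sum_i\tau_i^rf=-\beta_r^{-1}\cdot\Big(\text{coefficient of }z^{-1}\text{ in }G(z)B_r(z)f_z\Big),\tag{8}$$
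where we expand at $z=\infty$. With $z=\theta+\theta^{-1}$ and $\theta=z^{-1}+O(z^{-3})$,
$$G(z)=\exp\Big(-\sum_{k\ge1}(q^{rk}-q^{-rk})\,\psi_k\frac{\theta^k}{k}\Big).\tag{9}$$
Thus the coefficient of $z^{-j}$ in $G$ is an element of $\Lambda$ of degree at most $j$, independent of $N$. The right side of (8) defines $\Theta_rf$, and it has degree at most $\deg f+r$. ∎

The individual terms $\tau_i^rf$ can be singular at a strict partition. The next lemma evaluates their sum.

**Lemma 2.** For $f\in\Lambda$ put $\Phi(f)=\sum_\lambda w_\lambda f(\lambda)P_\lambda$. Then $\Phi(\Theta_rf)=p_r\Phi(f)$.

*Proof.* Use the scalar product with $\langle P_\lambda,Q_\nu\rangle=\delta_{\lambda\nu}$. Morris's rule [M, III.8, Ex. 11] says that the adjoint of multiplication by $p_r$ sends $Q_\lambda$ to $\sum_{i\le\ell(\lambda)}Q_{\lambda-r1_i}$. The indices are straightened by
$$Q_{(\alpha,a,b,\beta)}+Q_{(\alpha,b,a,\beta)}=2(-1)^a\delta_{a+b,0}\,Q_{(\alpha,\beta)},$$
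$$Q_{(\alpha,0)}=Q_\alpha,\qquad Q_{(\alpha,-a)}=0\quad(a>0).$$

Take $N=\ell(\lambda)$. Evaluate $\sum_i\tau_i^rf$ by substituting $x_N=q^{2\lambda_N}$ first, then $x_{N-1}=q^{2\lambda_{N-1}}$, and so on. It suffices to show that each term $\tau_i^rf$ is regular at every step and has final value
$$w_\lambda^{-1}\langle\Phi(f),Q_{\lambda-r1_i}\rangle.$$

*Case 1: $\lambda_i\ge r$.* No denominator vanishes. The value is $w_\alpha f(\alpha)/w_\lambda$, where $\alpha=\lambda-r1_i$ and $w_\alpha$ is given by the same product formula over all $N$ entries. That formula is antisymmetric in $\alpha$ and is unchanged by deleting a final zero. The same holds for $Q_\alpha$, so the two values agree.

*Case 2: $a=r-\lambda_i>0$, and $a\ne\lambda_j$ for all $j>i$.* Here $Q_{\lambda-r1_i}=0$. When $x_i$ is substituted, the factor $\{\xi_i-\lambda_i\}$ of $R_{r1_i}$ vanishes. No denominator vanishes at this step, since $x_1,\dots,x_{i-1}$ are still indeterminates. So the value is zero.

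*Case 3: $a=r-\lambda_i=\lambda_j$ with $j>i$.* Let $\nu$ be $\lambda$ with the parts $\lambda_i,\lambda_j$ deleted. Then
$$Q_{\lambda-r1_i}=2(-1)^{a+j-i-1}Q_\nu.$$
On substituting $x_i$ we get
$$\frac{\prod_{b=0}^{r-1}\{\xi_i-b\}}{[\xi_i+\lambda_j-r]}\to\frac{2(-1)^{a-1}}{[2]}\{\lambda_i\}!\,\{a-1\}!,$$
$$\frac{[\xi_i-\lambda_j-r][\xi_i+\lambda_j]}{[\xi_i-\lambda_j]}\to-[2]\{a\}\frac{[\lambda_i+\lambda_j]}{[\lambda_i-\lambda_j]}.$$
Each $l\ne i,j$ contributes the factor
$$\frac{[\lambda_i+\lambda_l][\lambda_j+\lambda_l]}{[\lambda_i-\lambda_l][\lambda_j-\lambda_l]}.$$
The product of all these factors is $2(-1)^{a+j-i-1}w_\nu/w_\lambda$. The shifted $f$ takes the value $f(\nu)$, because the contributions of $q^{-2a}$ and $q^{2a}$ to every $\psi_k$ cancel. ∎

The $\Theta_r$ commute, because their evaluations do. Write $P_\mu$ as a polynomial in the odd power sums, substitute $\Theta_r$ for $p_r$, and apply the result to $1$. By Lemma 1 this gives an element $P^q_\mu\in\Lambda$ of degree at most $|\mu|$ satisfying (3). By Lemma 2, $\Phi(P^q_\mu)=P_\mu\Phi(1)$. In other words,
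$$w_\lambda P^q_\mu(\lambda)=\sum_\nu f^\lambda_{\mu\nu}w_\nu .\tag{10}$$
This proves both equalities in (4).

Equations (8) and (9) give $P^q_{(1)}=\psi_1/(q^2-q^{-2})$. So (10) includes the recursion
$$\|\lambda\|\,w_\lambda=\sum_{\nu\subset\lambda,\ |\nu|=|\lambda|-1}w_\nu .\tag{11}$$

## 4. Construction of the derivatives

Fix $d$ and write $H=H_d$. Let $H_{[a,b]}$ be the subalgebra on the strands $a,\dots,b$, with $H_{[d+1,d]}=\mathbb K$. Let $H^e=H\otimes H$, with the product
$$(x\otimes y)(x'\otimes y')=xx'\otimes y'y\qquad\text{(no signs)}.$$
For a subalgebra $B\subset H$, let $I(B)$ be the left ideal generated by all $b\otimes1-1\otimes b$ with $b\in B$. Thus $H^e/I(B)=H\otimes_BH$.

The algebra $H^e$ acts on $F^{\otimes d}$ on the right by $(u\otimes v)(x\otimes y)=ux\otimes yv$. If $x$ and $y$ have equal parity, this operator is the super tensor product of the supertranspose of $x$ with $y$. It is therefore even and $U$-linear, and it acts only on the tensor factors corresponding to the strands of $x$ and $y$.

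Put
$$\kappa_i=c_i\otimes c_i,\quad \pi_i=\tfrac12(1+\kappa_i),\quad t_i=\tilde T_i\otimes T_i,\quad \sigma_i=s_i\otimes s_i^{-1}.$$
The $\kappa_i$ are commuting involutions, and the $t_i$ satisfy the braid relations. We have $\kappa_it_i=t_i\kappa_{i+1}$, and conjugation by $\sigma_i$ interchanges $\kappa_i$ and $\kappa_{i+1}$. Any two of these elements on disjoint strands commute. Define
$$\Omega_j=\sum_{i=j}^d\pi_i\,t_{i-1}\cdots t_j,\qquad \omega_k=\Omega_1\pi_1\cdots\Omega_k\pi_k=\Omega_1\cdots\Omega_k\,\pi_1\cdots\pi_k .$$

**Lemma 3.** $I(H_{[j,d]})\,\Omega_j\subset I(H_{[j+1,d]})$.

*Proof.* We may take $j=1$. We must show that $\Omega_1$ commutes with $H$ in the bimodule $H\otimes_{H_{[2,d]}}H$. Its $i$th term is
$$\tfrac12(a_i\otimes b_i+c_ia_i\otimes b_ic_i),\qquad a_i=\tilde T_{i-1}\cdots\tilde T_1,\quad b_i=T_1\cdots T_{i-1}.$$
This term commutes with $c_i$ and with $H_{[i+1,d]}$. When an odd element passes through it, the two signs produced by $c_i$ cancel.

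For $h\in H_{[1,i-1]}$, let $h'\in H_{[2,i]}$ be its shift by one strand. The braid relations and (6) give $ha_i=a_ih'$ and $h'b_i=b_ih$. So the $i$th term also commutes with $H_{[1,i-1]}$.

It remains to check that $\tilde T_i$ commutes with the sum of the terms $i$ and $i+1$. The element $c_{i+1}$ commutes with $a_i,b_i$ and lies in $H_{[2,d]}$. So this reduces to showing $\tilde T\zeta=\zeta\tilde T$ for
$$\zeta=1\otimes1+c_1\otimes c_1+\tilde T\otimes T+c_2\tilde T\otimes Tc_2\ \in\ H_2\otimes_{\mathbb K[c_2]}H_2 .$$
Using (6) and $\tilde Tc_2\tilde T=c_1+\varepsilon\tilde Tc_2$, we find
$$\tilde T\zeta=1\otimes(T+\varepsilon c_1c_2)+c_1\otimes(Tc_2+\varepsilon c_1)+\tilde T\otimes(1+\varepsilon T+\varepsilon c_2Tc_2)+c_2\tilde T\otimes c_1 .$$
The four right-hand factors equal $\tilde T$, $c_1\tilde T$, $T\tilde T$ and $Tc_2\tilde T$, respectively. ∎

**Lemma 4.** $\omega_k(h\otimes1)=\omega_k(1\otimes h)$ for all $h\in H_{[1,k]}$.

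*Proof.* The elements $h$ with this property form a subalgebra, and $H_{[1,k]}$ is generated by the $c_j$ and $s_j$. So it suffices to prove that $\omega_k\kappa_j=\omega_k$ for $j\le k$, which is clear, and that $\omega_k\sigma_j=\omega_k$ for $j<k$.

For $j\le a<b\le d$, the braid relations and $\pi_at_a=t_a\pi_{a+1}$ give
$$(\pi_bt_{b-1}\cdots t_j)(\pi_{a+1}t_a\cdots t_{j+1})=(\pi_at_{a-1}\cdots t_j)(\pi_bt_{b-1}\cdots t_{j+1})\,t_j .$$
This pairs off all the terms of $\Omega_j\Omega_{j+1}$, so
$$\Omega_j\Omega_{j+1}\in H^e(1+t_j).$$
Since $T_j$ and $\tilde T_j$ satisfy the same quadratic relation,
$$(1+t_j)(\tilde T_j\otimes1-1\otimes T_j)=0.$$
By (7),
$$(\tilde T_j\otimes1-1\otimes T_j)(1\otimes s_j)=\frac{q^2+q^{-2}}2(\sigma_j-1)+\frac\varepsilon2(1\otimes s_j)(c_jc_{j+1}\otimes1-1\otimes c_jc_{j+1}).$$
Right multiplication by $\pi_j\pi_{j+1}$ kills the last summand. Hence
$$\Omega_j\Omega_{j+1}(\sigma_j-1)\pi_j\pi_{j+1}=0.$$
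The elements $\sigma_j,\pi_j,\pi_{j+1}$ commute with $\Omega_l$ for $l\ge j+2$, and $\sigma_j$ commutes with $\pi_1\cdots\pi_k$. Therefore $\omega_k(\sigma_j-1)=0$. ∎

**Proof of Theorem A(1).** By Lemma 3, right multiplication by $\Omega_1$ induces a $U$-linear map
$$\nabla:\ A_d=F^{\otimes d}/F^{\otimes d}I(H)\ \longrightarrow\ F^{\otimes d}/F^{\otimes d}I(H_{[2,d]})=F\otimes A_{d-1}.$$
The identity $\Omega_1=\pi_1+\Omega_2t_1$ is the rule (2). Uniqueness holds because $E$ generates $A$. ∎

The $k$-fold iterate $\delta^{(k)}:A_d\to E^{\otimes k}\otimes A_{d-k}$ is induced by $\omega_k$. By Lemma 4, its image lies in $\Sigma_k\otimes A_{d-k}$, where
$$\Sigma_k=\{z\in F^{\otimes k}: z(h\otimes1)=z(1\otimes h)\text{ for all }h\in H_k\}.$$
Equivalently, $\Sigma_k$ is the subspace of $E^{\otimes k}$ fixed by all the $\sigma_j$.

**Lemma 5.** The map $\operatorname{mult}:\Sigma_k\to A_k$ is injective.

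*Proof.* As an ungraded algebra, $H_k$ is a product of matrix algebras. Sum the elements $N^{-1}\sum_{i,j}E_{ij}\otimes E_{ji}$ over its factors $\mathrm{Mat}_N$. The result $\sum a\otimes b$ satisfies $I(H_k)\sum a\otimes b=0$ and $\sum ba=1$. So it kills the kernel of $F^{\otimes k}\to A_k$ and acts as the identity on $\Sigma_k$. ∎

## 5. The eigenvalues

Put $\Delta_k=(\operatorname{mult}\otimes\mathrm{id})\delta^{(k)}:A\to A_k\otimes A$, and let $\mathrm{pr}_\mu$ be the projection onto $A_\mu$. Let $H^e$ act on $H=H_d$ by $(x\otimes y)\cdot h=xhy$, and set
$$\mathcal N(h)=\omega_d\cdot h.$$

By Lemma 3, $I(H)\omega_d=0$, so $\mathcal N(h)$ is central. By Lemma 4, $\mathcal N(hh')=\mathcal N(h'h)$. Moreover, $\mathcal N$ preserves parity and commutes with multiplication by $e_\lambda$.

Each block $e_\lambda H$ is a matrix superalgebra, or a matrix algebra tensored with a rank-one Clifford algebra. In either case its even centre is $\mathbb Ke_\lambda$, and the even commutators span a hyperplane in its even part. So there are scalars $n_\lambda$ such that
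$$\mathcal N(h)e_\lambda=n_\lambda\operatorname{tr}_\lambda(h)\,e_\lambda\qquad\text{for even }h.$$

Let $|\mu|=k$ and $|\nu|=d-k$. We have $\omega_d=\omega_k\omega'$, where $\omega'$ is the corresponding element for $H_{d-k}$, placed on the last $d-k$ strands. Since $e_\mu$ commutes with $H_{[k+1,d]}$,
$$\omega'\cdot(e_\mu e'_\nu)=n_\nu e_\mu e'_\nu.$$
Together with (5), this gives
$$n_\nu\,\big(\omega_k\cdot(e_\mu e'_\nu)\big)\,e_\lambda=n_\lambda f^\lambda_{\mu\nu}\frac{g_\mu g_\nu}{g_\lambda}\,e_\lambda .\tag{12}$$

**Lemma 6.** $n_\lambda=g_\lambda/w_\lambda$. In particular, $n_\lambda\ne0$.

*Proof.* We have
$$\omega_1\cdot1=\tfrac12\sum_i(X_i+c_iX_ic_i)=\tfrac12\sum_iY_i,\tag{13}$$
and this acts on $e_\lambda H$ by $\|\lambda\|$. Use induction on $d$, starting from $n_\emptyset=1$. Take $k=1$ in (12), divide by $n_\nu=g_\nu/w_\nu$, and sum over $\nu$. By (11),
$$\|\lambda\|=\frac{n_\lambda}{g_\lambda}\sum_{\nu\subset\lambda,\ |\nu|=d-1}w_\nu=\frac{n_\lambda}{g_\lambda}\|\lambda\|\,w_\lambda .$$
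Since $\|\lambda\|\ne0$, the claim follows. ∎

The operator $\operatorname{mult}(\mathrm{pr}_\mu\otimes\mathrm{pr}_\nu)\Delta_k$ sends the class of $u\otimes v$ in $A_d$ to the class of $u\otimes\big(\omega_k\cdot(e_\mu e'_\nu)\big)v$. Summing over $\nu$ and using (12) and Lemma 6, we obtain
$$\operatorname{mult}(\mathrm{pr}_\mu\otimes\mathrm{id})\Delta_k\big|_{A_\lambda}=g_\mu\sum_\nu f^\lambda_{\mu\nu}\frac{w_\nu}{w_\lambda}.\tag{14}$$
In particular, $\Delta_k$ acts on $A_\mu\subset A_k$ by $n_\mu$, so it is invertible on $A_k$.

**Proof of Theorem A(2).** The two properties of $\delta$ follow from Lemma 4 and (13).

Let $\delta'$ be another such map, and assume inductively that it agrees with $\delta$ in degrees less than $d$. Its $d$-fold iterate maps $A_\lambda\subset A_d$ into $\Sigma_d$. By Lemma 5 and (1), this iterate equals $a\,\delta^{(d)}$ on $A_\lambda$ for some scalar $a$. Thus
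$$(\mathrm{id}\otimes\delta^{(d-1)})(\delta'-a\delta)=0\quad\text{on }A_\lambda.$$
Since $\delta^{(d-1)}$ is injective on $A_{d-1}$, we get $\delta'=a\delta$ on $A_\lambda$. Applying $\operatorname{mult}$ gives $a=1$. ∎

**Proof of Theorem A(3).** The space $\mathcal D_k$ consists of the operators $(\varphi\otimes\mathrm{id})\delta^{(k)}$ with $\varphi\in(E^{\otimes k})^*$. By Lemmas 4 and 5, these are exactly the operators $(\varphi\otimes\mathrm{id})\Delta_k$ with $\varphi\in A_k^*$. As $\Delta_k$ is invertible on $A_k$, restriction $\mathcal D_k\to A_k^*$ is bijective.

An element of $A\otimes\mathcal D$ therefore acts as a finite sum
$$\sum_k\operatorname{mult}(f_k\otimes\mathrm{id})\Delta_k,\qquad f_k\in\operatorname{Hom}(A_k,A).$$
If $k$ is minimal with $f_k\ne0$, the sum restricts to $f_k\Delta_k\ne0$ on $A_k$. This proves injectivity. It also shows, by induction on $k$, that the sum is $U$-linear exactly when every $f_k$ is.

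By (1), the $U$-linear $f_k$ are the linear combinations of the $\mathrm{pr}_\mu$ with $|\mu|=k$. The assertion follows, since the definition of the dual basis gives
$$D_\mu=n_\mu^{-1}\operatorname{mult}(\mathrm{pr}_\mu\otimes\mathrm{id})\Delta_{|\mu|}.\tag{15}$$
∎

**Proof of Theorem B.** The polynomial $P^q_\mu$ was constructed in §3. Equations (14) and (15), with Lemma 6, show that the eigenvalue of $D_\mu$ on $A_\lambda$ is (4).

The $f^\lambda_{\mu\nu}$ are nonnegative integers. The sum $\sum_\nu f^\lambda_{\mu\nu}g_\nu=g_{\lambda/\mu}$ counts standard shifted tableaux of shape $\lambda/\mu$, so it is nonzero exactly when $\mu\subset\lambda$. This gives the vanishing and positivity statements.

At $q=1$, Schur's formula for $g_\lambda$ says that $w_\lambda=g_\lambda/|\lambda|!$. So for $\mu\subset\lambda$, equation (10) specializes to
$$P^q_\mu(\lambda)\big|_{q=1}=\frac{|\lambda|!}{(|\lambda|-|\mu|)!}\,\frac{g_{\lambda/\mu}}{g_\lambda}=2^{-\ell(\mu)}Q^*_\mu(\lambda).$$
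The last equality is Ivanov's dimension formula [I]. For $\mu\not\subset\lambda$ we also have $Q^*_\mu(\lambda)=0$ by [I]. ∎

## 6. Central elements: proof of Theorem C

Index the basis of $W$ by $\pm1,\dots,\pm n$, with negative indices odd. The algebra $U_q(\mathfrak q_n)$ is generated by the entries of an invertible $L\in U_q(\mathfrak q_n)\otimes\operatorname{End}W$. This element acts on $W^{\otimes d}\otimes W$ as $\mathsf S_{1,d+1}\cdots\mathsf S_{d,d+1}$, where
$$\mathsf S=\sum_{i,j}q^{\delta_{|i|,|j|}\operatorname{sgn}j}E_{ii}\otimes E_{jj}+\varepsilon\sum_{i<j}\operatorname{sgn}(i)\,(E_{ji}+E_{-j,-i})\otimes E_{ij}.$$
The generator $T_i$ acts as $\mathsf{PS}$ in the factors $i,i+1$, where $\mathsf P$ is the super flip. The generator $c_i$ acts in the factor $i$ as $c=\sqrt{-1}\sum_j\operatorname{sgn}(j)E_{-j,j}$. See [O] or [WW, §2].

Put $\mathsf D=\sum_jq^{2|j|-2n-1}E_{jj}$. Let $\operatorname{Tr}(a\otimes b)=\operatorname{str}(\mathsf Db)\,a$ be the partial quantum trace over the last factor $W$. Set
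$$\mathsf M=(1\otimes c)L^{-1}(1\otimes c)L.$$
Conjugating an even element by $1\otimes c$ changes the sign of its trace. In particular $\operatorname{Tr}\mathsf M^{-k}=-\operatorname{Tr}\mathsf M^k$. Up to scalars, these traces are the central elements of [S, (8.7)]; see also [LMZ, §4].

**Proposition 7.** The central series
$$Z(z)=1+\varepsilon\operatorname{Tr}\big(\mathsf M(z-\mathsf M-\mathsf M^{-1})^{-1}\big)$$
acts on $e_\lambda W^{\otimes d}$ by
$$\prod_{i=1}^{\ell(\lambda)}\frac{z-y_{\lambda_i-1}}{z-y_{\lambda_i}}.\tag{16}$$

*Proof.* We may assume $\ell(\lambda)\le n$. On $W^{\otimes d}\otimes W$ we have $T_1\cdots T_d=\mathsf P_1\cdots\mathsf P_d\,L$. So by (6), $\mathsf M$ acts as
$$c_{d+1}(T_1\cdots T_d)^{-1}c_1(T_1\cdots T_d)=X_{d+1}.$$
Write $X=X_{d+1}$ and $Y=Y_{d+1}$.

*Step 1: traces.* Clearly $\operatorname{Tr}1=\operatorname{Tr}c_{d+1}=0$. We have $\operatorname{Tr}(\mathsf P(a\otimes b))=(-1)^{|a||b|}b\mathsf Da$. So $\operatorname{Tr}(\mathsf{PS})$ is diagonal, with $i$th entry
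$$q^{\operatorname{sgn}i}\,\mathsf D_{ii}+\varepsilon\sum_{j>i}\operatorname{sgn}(j)\,\mathsf D_{jj}=1.$$
Thus $\operatorname{Tr}T_d=1$.

By (F1), $H_{d+1}=H_d+H_dc_{d+1}+H_dT_dH_d$. Hence $\operatorname{Tr}$ is an $H_d$-bimodule map from the image of $H_{d+1}$ to the image of $H_d$. For every polynomial $g$ and Laurent polynomial $h$,
$$\operatorname{Tr}g(Y)=0,\qquad \operatorname{Tr}\big(c_{d+1}h(X)\big)=0.\tag{17}$$
The first equality holds because $Y$ commutes with $c_{d+1}$. The second trace is an odd supercentral element of a semisimple superalgebra. Such an element generates a nilpotent ideal, so it is zero.

*Step 2: poles.* Let $Z_\lambda(z)$ be the scalar by which $Z(z)$ acts on $e_\lambda W^{\otimes d}$. By (F3), it is rational, equals $1$ at infinity, and has at most simple poles. They lie at the points $y_a$, where $a$ is the content of a box that can be added to $\lambda$.

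There is no pole at $y_0=2$. Indeed, $X=1$ on that eigenspace of $Y$, so the residue vanishes by (17).

*Step 3: zeros.* Put $B=1-c_dc_{d+1}$. From $X=\tilde T_dX_dT_d$ and $\tilde T_d^{-1}=T_d-\varepsilon B$ we obtain
$$T_dY-Y_dT_d=\varepsilon(BX-X_d^{-1}B).\tag{18}$$
Let $\nu$ be obtained from $\lambda$ by removing a box of content $a$, and put $e=e_\lambda e_\nu$. Since $a+1$ is a part of $\lambda$, no addable box has content $a$. So there is a polynomial $\varrho$ in $Y$ with $(y_a-Y)\varrho e_\lambda=e_\lambda$.

Multiply (18) by $e$ on the left and by $\varrho e_\lambda$ on the right. The left side becomes $-eT_de_\lambda$. Applying $\operatorname{Tr}$ and using (17) gives
$$-e=\varepsilon\, e\operatorname{Tr}(X\varrho).$$
Hence $Z_\lambda(y_a)=0$.

After cancellation, the denominator of (16) runs over the addable boxes of positive content, and the numerator runs over the removable boxes. They are monic of the same degree. Steps 2 and 3 therefore force $Z_\lambda$ to equal (16). ∎

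Substitute $z=2(\theta+\theta^{-1})/[2]$, and define central elements $\hat\psi_k$ by
$$\log Z=\sum_{k\ge1}(q^k-q^{-k})\,\hat\psi_k\frac{\theta^k}k .$$
Under this substitution,
$$z-y_a=\frac2{[2]\,\theta}(1-q^{2a+1}\theta)(1-q^{-2a-1}\theta).$$
Taking the logarithm of (16) shows that $\hat\psi_k$ acts on $e_\lambda W^{\otimes d}$, and hence on $A_\lambda$, by $\sum_i(q^{2k\lambda_i}-q^{-2k\lambda_i})=\psi_k(\lambda)$. Theorem C now follows from Theorem B. ∎

For example, the Euler operator $D_{(1)}=\operatorname{mult}\circ\,\delta$ is the action of the first Casimir element $\operatorname{Tr}\mathsf M/(2\varepsilon)$.

## 7. No Leibniz rule on $E$: proof of Theorem A(4)

Let $m,n\ge2$. In this section operators are written on the left. Identify $E^{\otimes d}$ with $(V^{\otimes d})^*\otimes_{\mathrm{Cl}_d}W^{\otimes d}$, where $\mathrm{Cl}_d$ is the subalgebra generated by the $c_i$.

The odd elements
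$$\gamma_i=(c_i-c_{i+1})s_i=(c_i-c_{i+1})T_i+\varepsilon c_{i+1}$$
are Wang's spin Hecke generators [W]. They anticommute with all the $c_j$ and satisfy
$$\gamma_i^2=b:=-(q^2+q^{-2}),\qquad \gamma_1\gamma_2\gamma_1-\gamma_2\gamma_1\gamma_2=\varepsilon^2(\gamma_2-\gamma_1).$$
On $E^{\otimes d}$ we have $\sigma_i(u\otimes v)=u\gamma_i\otimes\gamma_i^{-1}v$. Put $\Pi_i=(1+\sigma_i)/2$.

*Step 1: a consequence of a Leibniz rule.* By Lemma 5, $\operatorname{mult}$ identifies the $(+1)$-eigenspace of $\sigma_1$ on $E\otimes E$ with the simple module $A_2=A_{(2)}$. Its kernel is the $(-1)$-eigenspace. The odd $U$-automorphism $u\otimes v\mapsto(-1)^{|u|}u\otimes\gamma_1v$ interchanges the two eigenspaces. Since $A_2$ has no odd endomorphism, the even $U$-endomorphisms of $E\otimes E$ are spanned by $1$ and $\Pi_1$.

Suppose that $\delta':A\to E\otimes A$ satisfies (2) with $t$ replaced by such an endomorphism $\Psi$. For $x,y\in E$ we get $\delta'(xy)=(1+\Psi)(x\otimes y)$. This must vanish on the kernel of $\operatorname{mult}$, so $\Psi=a\Pi_1-1$ for some scalar $a$. In degree three,
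$$\delta'(xyz)=(\mathrm{id}\otimes\operatorname{mult})(1+\Psi_1+\Psi_1\Psi_2)(x\otimes y\otimes z).$$
It follows that $\Pi_2\Psi_1\Psi_2(1-\Pi_1)=0$. Restrict this identity to the image of $\Pi_2$, and put $G=\Pi_2\Pi_1\Pi_2$ there. It becomes
$$(a^2G+1-a)(1-G)=0.$$
So $G$ has at most one eigenvalue different from $1$.

*Step 2: the spectrum of $G$.* The element $J=\gamma_1\gamma_2+\gamma_2\gamma_1$ is central in $H_3$. Wang's relation reads $(J-2)(\gamma_1-\gamma_2)=0$. Multiplying by $\gamma_1-\gamma_2$ gives $(J-2)(J-2b)=0$. By (F1), $J$ is not a scalar. By (F2), $H_3$ acts faithfully on $V^{\otimes3}$ and $W^{\otimes3}$. So both eigenvalues of $J$ occur on each.

Put $\rho=\gamma_1\gamma_2/b$. Then $\rho+\rho^{-1}=J/b$, and $\gamma_1$ conjugates $\rho$ to $\rho^{-1}$. So $\rho$ has the eigenvalues $1,\zeta,\zeta^{-1}$ on both tensor cubes, where $\zeta+\zeta^{-1}=2/b$. In particular, $\zeta$ is not a root of unity.

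The eigenspaces of $\rho$ are supermodules over the simple superalgebra $\mathrm{Cl}_3$, so their tensor products over $\mathrm{Cl}_3$ are nonzero. Since $\sigma_2\sigma_1(u\otimes v)=u\rho\otimes\rho^{-1}v$, both $\eta=\zeta$ and $\eta=\zeta^2$ are eigenvalues of $\sigma_2\sigma_1$ on $E^{\otimes3}$.

Let $z$ be a corresponding eigenvector. Then $\Pi_2z\ne0$, because $\eta\ne\pm1$. The operator $\sigma_1\sigma_2+\sigma_2\sigma_1$ commutes with $\Pi_2$, and on the image of $\Pi_2$ we have
$$G=\tfrac14(2+\sigma_1\sigma_2+\sigma_2\sigma_1).$$
Thus $(2+\eta+\eta^{-1})/4$ is an eigenvalue of $G$ for $\eta=\zeta$ and for $\eta=\zeta^2$. These two values are distinct and different from $1$, contradicting Step 1. ∎
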